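\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\Sigmabar}{\overline{\Sigma}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}
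\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\LOG}{LOG}

\title{Monomial arcs on Artin fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14T05; 14A20; 32P05}

\begin{document}

\begin{abstract}
A theorem of Ulirsch identifies the tropicalization map of a logarithmic algebraic stack with the map of non-Archimedean generic fibers induced by the morphism to its Artin fan. We give a short proof in full generality. The inverse of the identification sends a point $u$ of an extended cone to the monomial arc $t^u$. Its continuity, its surjectivity, and its compatibility with tropicalization all follow from the fact that a point of a toric variety over a large valuation ring is a torus translate of a monomial arc. It is injective because the diagonal of a representable \'etale morphism is open. The argument uses no skeletons, and it constructs the tropicalization map along the way.
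\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ and give it the trivial absolute value. The combinatorics of a fine and saturated logarithmic stack $\calX$, locally of finite type over $k$, can be recorded in two ways. The algebraic way is the strict morphism $\phi_\calX\colon\calX\to\calA_\calX$ to the \emph{Artin fan} of $\calX$ \cite{AW,ACMW}. The analytic way is the \emph{tropicalization map} $\trop_\calX\colon\vert\calX^\beth\vert\to\Sigmabar_\calX$ from Thuillier's generic fiber to an extended generalized cone complex \cite{Thu,ACP,UliLog,UliArtin}. All of these objects are recalled in Sections \ref{section_fans} and \ref{section_fibers}.

\subsection{The comparison theorem}
The main result of \cite{UliArtin} says that the second construction is the generic fiber of the first.

\begin{theorem}[{\cite[Theorem 1.1]{UliArtin}}]\label{thm_main}
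For every fine and saturated logarithmic stack $\calX$ that is locally of finite type over $k$, the spaces $\vert\calA_\calX^\beth\vert$ and $\Sigmabar_\calX$ are identified by a natural homeomorphism $\mu_\calX$ that fits into a commutative triangle
\begin{center}\begin{tikzcd}
&\vert\calX^\beth\vert\arrow[dl,"\phi_\calX^\beth"']\arrow[dr,"\trop_\calX"]&\\
\vert\calA_\calX^\beth\vert\arrow[rr,"\sim","\mu_\calX"']&&\Sigmabar_\calX\ .
\end{tikzcd}\end{center}
\end{theorem}

We prove Theorem \ref{thm_main} by writing down the inverse of $\mu_\calX$. A point of an extended cone is a homomorphism $u\colon P\to\R_{\geq0}\cup\{\infty\}$, and $p\mapsto t^{u(p)}$ is a point of $\Spec k[P]$ with values in a ring of Hahn series. We send $u$ to the image of this \emph{monomial arc} in the Artin fan. Two observations then suffice:
\begin{enumerate}
\item Every point of $\Spec k[P]$ over a sufficiently large valuation ring is a torus translate of a monomial arc (Lemma \ref{lemma_arcs}).
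\item Two strict morphisms from an Artin cone to $\calA_\calX$ that agree along an arc centered at the closed point agree everywhere (Lemma \ref{lemma_rigid}).
\end{enumerate}
The whole proof is in Section \ref{section_proof}. The sections before it only set up the objects in the statement.

\subsection{Earlier work}
The proof in \cite{UliArtin} has three stages. First, $\trop_\calX$ is constructed by descent, which involves comparing covers and their refinements. Second, Artin cones are treated as in \cite{UliQuot}: one introduces Thuillier's skeleton of $\Spec k[P]$, and relates each point to its retraction by an explicit seminorm on the product with the torus. Third, $\vert\calA_\calX^\beth\vert$ is expressed as a colimit over all cones, using the combinatorial description of Artin fans from \cite{CCUW} and the behavior of colimits of analytic stacks. See also the survey \cite[Section 8]{ACMUW}.

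Here the first stage becomes a consequence of the theorem. The second is replaced by extending a character to a larger group, and the third by the openness of a diagonal. We need neither skeletons nor the colimit description of $\vert\calA_\calX^\beth\vert$, and from \cite{UliArtin} we take only definitions.

The individual ideas have precedents. The closest argument we know is \cite[Section 7.5]{CCUW}, where valuation ring points of the Artin fan of the tropical moduli stack are compared with tropical curves; the topology is handled there through the retraction of \cite{ACP}. Lemma \ref{lemma_arcs} is the real-valued form of a familiar fact, which for ordinary arcs is Ishii's classification of torus orbits \cite[Theorem 4.1]{Ish}. Generalized power series are used to turn tropical data into points of stacks in \cite{Ran}. That toric tropicalization is a quotient map because it is proper is noted in \cite[Section 1.2]{UliQuot}. Finally, spreading the equality of two sections out from the closed stratum is a device from the proof of \cite[Proposition 3.2.1]{ACMW}. Our contribution is to combine these into a direct proof of the general theorem.

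\subsection{Conventions}
Logarithmic structures are fine and saturated, and the letters $P$ and $Q$ denote sharp, fine and saturated monoids. We write $\Mbar_S=M_S/\mathcal{O}_S^\ast$ and $\Rbar_{\geq0}=\R_{\geq0}\cup\{\infty\}$. Olsson's stack of logarithmic structures \cite{Ols} is denoted by $\LOG_k$. A strict morphism of logarithmic stacks is thus the same as a morphism of the underlying stacks over $\LOG_k$.

A \emph{valued ring} is the valuation ring $R$ of a complete field $K\supseteq k$ with a valuation $\val\colon K\to\R\cup\{\infty\}$ that is trivial on $k$. The valuation is part of the data, and extensions must preserve it. We call $R$ \emph{closed} if $K$ is algebraically closed. In this case $R^\ast$ is divisible and $R$ is strictly henselian. We use the standard fact that any two extensions of a valued ring (for instance of $k$) have a common closed extension. The valued ring of Hahn series over $k$ with non-negative real exponents is denoted by $R_0$. It contains elements $t^r$ for $r\in\Rbar_{\geq0}$, with $t^\infty=0$, such that $t^rt^s=t^{r+s}$ and $\val t^r=r$.

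\section{Artin fans and their cones}\label{section_fans}

\subsection{Artin cones}
Set $U_P=\Spec k[P]$ and $T_P=\Spec k[P^{gp}]$. For a $k$-algebra $R$, the group $T_P(R)=\Hom(P^{gp},R^\ast)$ acts on $U_P(R)=\Hom\big(P,(R,\cdot)\big)$ by multiplication. The quotient $\calA_P=[U_P/T_P]$ is called an \emph{Artin cone}, and the projection $q_P\colon U_P\to\calA_P$ is strict, smooth and surjective. A homomorphism $h\colon P\to Q$ induces $U_h\colon U_Q\to U_P$ and $\calA_h\colon\calA_Q\to\calA_P$. We recall two properties.
\begin{enumerate}[({A}1)]
\item Logarithmic morphisms $S\to U_P$ correspond to homomorphisms $P\to\Gamma(S,M_S)$, and the strict ones correspond to charts. Two of them become isomorphic after composition with $q_P$ if they induce the same homomorphism $P\to\Gamma(S,\Mbar_S)$ \cite[Proposition 5.17]{Ols}.
\item The \emph{vertex} of $U_P$, where all non-constant monomials vanish, lies in the closure of every $T_P$-orbit. So the only open substack of $\calA_P$ that contains its image is $\calA_P$.
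\end{enumerate}

\subsection{Artin fans}
A logarithmic algebraic stack $\calA$ is an \emph{Artin fan} if it has a strict, representable, \'etale cover by Artin cones. The morphism $\calA\to\LOG_k$ is then \'etale \cite[Corollary 5.25]{Ols}. If it is also representable, $\calA$ is said to have \emph{faithful monodromy}. The morphism $\phi_\calX\colon\calX\to\calA_\calX$ is defined to be initial among strict morphisms from $\calX$ to Artin fans with faithful monodromy; it exists by \cite[Proposition 3.2.1]{ACMW}.

A \emph{cone} of an Artin fan $\calA$ is a strict morphism $\xi\colon\calA_P\to\calA$. A \emph{face map} $h\colon P\to Q$ is a quotient $P\to P/F$ by a face $F$, followed by an isomorphism. For such an $h$ the morphism $\calA_h$ is a strict open immersion, so $\xi\circ\calA_h$ is again a cone. Let $\sigmabar_P=\Hom(P,\Rbar_{\geq0})$, with the topology of pointwise convergence. This is a Hausdorff space.

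\begin{definition}\label{def_complex}
The space $\Sigmabar_\calA$ is the topological colimit of the $\sigmabar_P$ over all cones of $\calA$. Explicitly, it is the quotient of $\bigsqcup_\xi\sigmabar_P$ by the relations
\begin{equation*}
[\eta,v]=[\xi,v\circ h]\qquad\text{for } v\in\sigmabar_Q,
\end{equation*}
imposed whenever $h\colon P\to Q$ is a face map and $\eta\simeq\xi\circ\calA_h$. Here $[\xi,u]$ denotes the class of $u\in\sigmabar_P$ in the copy indexed by $\xi$. We write $\iota_\xi(u)=[\xi,u]$ and $\Sigmabar_\calX=\Sigmabar_{\calA_\calX}$.
\end{definition}

This is the definition in \cite[Sections 2.4 and 6]{UliArtin}, where cones are written as strict morphisms from $\Spec P$ to the Kato stack $\Spec P\mapsto\mathrm{HOM}(\calA_P,\calA)$.

Call $u\in\sigmabar_P$ \emph{positive} if $u^{-1}(0)=\{0\}$. An arbitrary $u$ factors through a positive homomorphism on the quotient of $P$ by the face $u^{-1}(0)$. Hence every point of $\Sigmabar_\calA$ has a positive representative.

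\section{Generic fibers and tropicalization maps}\label{section_fibers}

\subsection{The topological space of the generic fiber}
For an affine scheme $Y=\Spec A$ of finite type over $k$, the space $Y^\beth$ consists of the multiplicative seminorms on $A$ that are bounded by $1$ \cite{Thu}. It is compact and Hausdorff \cite[Theorem 1.2.1]{Ber}. Its points are the seminorms $e^{-\val\circ x}$ given by $k$-algebra homomorphisms $x\colon A\to R$ to valued rings.

For an algebraic stack $\calY$, locally of finite type over $k$, the space $\vert\calY^\beth\vert$ is given as follows (see \cite[Section 5.2]{UliArtin} and \cite[Section 7.5]{CCUW}).
\begin{enumerate}[({B}1)]
\item A point is represented by a morphism $\Spec R\to\calY$, where $R$ is a valued ring. Two morphisms give the same point if they become isomorphic over a common extension.
\item If $\{Y_i\to\calY\}$ is a smooth cover by affine schemes, then $\bigsqcup Y_i^\beth\to\vert\calY^\beth\vert$ is a surjective quotient map.
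\end{enumerate}
Composition with a morphism $f$ of stacks defines a continuous map, denoted by $f^\beth$.

\begin{remark}
One may instead define $\vert\calY^\beth\vert$ as the coequalizer of $Z^\beth\rightrightarrows Y^\beth$, for smooth covers $Y\to\calY$ and $Z\to Y\times_\calY Y$ by schemes. The result is the same. Indeed, a closed valued ring $R$ is strictly henselian, so $R$-points lift along smooth covers. Thus every $R$-point of $\calY$ comes from $Y$, and two $R$-points of $Y$ are isomorphic in $\calY$ exactly when they come from an $R$-point of $Z$.
\end{remark}

\subsection{Tropicalization}
The map
\begin{equation*}
\trop_P\colon U_P^\beth\longrightarrow\sigmabar_P,\qquad \big(x\colon P\to R\big)\longmapsto\val\circ x,
\end{equation*}
is continuous by the definition of the two topologies.

A logarithmic scheme $V$ is \emph{small} if, with $P=\Gamma(V,\Mbar_V)$, we have $\calA_V=\calA_P$ and $\phi_V\simeq q_P\circ\gamma$ for some chart $\gamma\colon V\to U_P$. The strict smooth morphisms $f\colon V\to\calX$ with $V$ small cover $\calX$; this is part of the construction of $\calA_\calX$ in \cite[Proposition 3.2.1]{ACMW}. For each of them, the universal property of $\phi_V$ gives a cone $\xi\colon\calA_P\to\calA_\calX$ with
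\begin{equation}\label{eq_chart}
\phi_\calX\circ f\simeq\xi\circ q_P\circ\gamma\ .
\end{equation}

\begin{definition}[{\cite[Section 6]{UliArtin}}]\label{def_trop}
The \emph{tropicalization map} is the continuous map $\trop_\calX\colon\vert\calX^\beth\vert\to\Sigmabar_\calX$ that satisfies
\begin{equation*}
\trop_\calX\circ f^\beth=\iota_\xi\circ\trop_P\circ\gamma^\beth
\end{equation*}
for all $f$, $\gamma$, and $\xi$ as above.
\end{definition}

There is at most one such map, since the $f^\beth$ are jointly surjective. We do not assume that it exists.

\section{Tropicalization and monomial arcs}\label{section_proof}

For $u\in\sigmabar_P$, let $t^u\in U_P(R_0)$ be the homomorphism $p\mapsto t^{u(p)}$, and let $\nu_P(u)\in\vert\calA_P^\beth\vert$ be the point represented by $q_P\circ t^u$. For any homomorphism $h\colon P\to Q$ and any $v\in\sigmabar_Q$ we have $U_h\circ t^v=t^{v\circ h}$, and therefore
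\begin{equation}\label{eq_natural}
\calA_h^\beth\big(\nu_Q(v)\big)=\nu_P(v\circ h)\ .
\end{equation}
By \eqref{eq_natural}, for every Artin fan $\calA$ there is a well-defined map of sets
\begin{equation*}
\nu_\calA\colon\Sigmabar_\calA\longrightarrow\vert\calA^\beth\vert,\qquad[\xi,u]\longmapsto\xi^\beth\big(\nu_P(u)\big)\ .
\end{equation*}

\begin{lemma}\label{lemma_arcs}
We have $q_P^\beth=\nu_P\circ\trop_P$.
\end{lemma}

\begin{proof}
Represent a point of $U_P^\beth$ by $x\colon P\to R$, with $R$ a closed extension of $R_0$, and put $u=\val\circ x$. On the submonoid $F\subseteq P$ where $u$ is finite, the rule $p\mapsto x(p)/t^{u(p)}$ is a homomorphism to $R^\ast$. It extends to $F^{gp}\subseteq P^{gp}$, and then, because $R^\ast$ is divisible, to some $\lambda\colon P^{gp}\to R^\ast$. Outside of $F$ both $x$ and $t^u$ vanish. So $x=\lambda\cdot t^u$ with $\lambda\in T_P(R)$, and hence $q_P\circ x\simeq q_P\circ t^u$.
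\end{proof}

\begin{lemma}\label{lemma_rigid}
If $\calA$ has faithful monodromy, then $\nu_\calA$ is injective.
\end{lemma}

\begin{proof}
Suppose that $[\xi,u]$ and $[\eta,v]$ have the same image, where $u\in\sigmabar_P$ and $v\in\sigmabar_Q$ are positive. By (B1) there are a closed valued ring $R$, points $a\in U_P(R)$ and $b\in U_Q(R)$ with $\val\circ a=u$ and $\val\circ b=v$, and an isomorphism
\begin{equation}\label{eq_iso}
\xi\circ q_P\circ a\simeq\eta\circ q_Q\circ b\ .
\end{equation}
Give $S=\Spec R$ the logarithmic structure pulled back from $\calA$ along this morphism. Then $a$ and $b$ are charts of $S$, and \eqref{eq_iso} is an isomorphism of logarithmic morphisms.

We first identify $(P,u)$ with $(Q,v)$. Since $R$ is strictly henselian, $N=\Gamma(S,\Mbar_S)$ is the stalk at the closed point and equals $\Gamma(S,M_S)/R^\ast$. The valuation therefore induces a homomorphism $w\colon N\to\Rbar_{\geq0}$. By positivity, $a$ and $b$ send no non-zero element to a unit of $R$. So the two charts induce isomorphisms $P\xrightarrow{\sim}N\xleftarrow{\sim}Q$, under which $w$ pulls back to $u$ and to $v$. As isomorphisms are face maps, we may assume that $P=Q=N$ and $u=v$. Now (A1) gives $q_P\circ a\simeq q_P\circ b$. Calling this strict morphism $c\colon S\to\calA_P$, we get $\xi\circ c\simeq\eta\circ c$ from \eqref{eq_iso}.

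It remains to see that $\xi\simeq\eta$. Since $\calA\to\LOG_k$ is representable and \'etale, its diagonal is an open immersion. Let $\calE\subseteq\calA_P$ be the preimage of the diagonal under
\begin{equation*}
(\xi,\eta)\colon\calA_P\longrightarrow\calA\times_{\LOG_k}\calA\ .
\end{equation*}
A strict morphism to $\calA_P$ factors through the open substack $\calE$ exactly when its composites with $\xi$ and $\eta$ are isomorphic as logarithmic morphisms. Thus $c$ factors through $\calE$. Since $u$ is positive, $a$ maps the closed point of $S$ to the vertex, and (A2) forces $\calE=\calA_P$. Hence $\xi\simeq\eta$ and $[\xi,u]=[\eta,v]$.
\end{proof}

\begin{proposition}\label{prop_homeo}
If $\calA$ has faithful monodromy, then $\nu_\calA$ is a homeomorphism. Moreover, every cone $\xi\colon\calA_P\to\calA$ satisfies
\begin{equation}\label{eq_key}
(\xi\circ q_P)^\beth=\nu_\calA\circ\iota_\xi\circ\trop_P\ .
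\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq_key} is Lemma \ref{lemma_arcs} composed with $\xi^\beth$. The map $\trop_P$ is surjective, because $\trop_P(t^u)=u$. It goes from a compact space to a Hausdorff space, so it is a quotient map. By \eqref{eq_key}, each $\nu_\calA\circ\iota_\xi$ is therefore continuous, and thus so is $\nu_\calA$.

Choose cones $\xi_i\colon\calA_{P_i}\to\calA$ that form an \'etale cover. By (B2) and \eqref{eq_key}, the composite of the continuous maps
\begin{equation*}
\bigsqcup_iU_{P_i}^\beth\longrightarrow\Sigmabar_\calA\xrightarrow{\ \nu_\calA\ }\vert\calA^\beth\vert
\end{equation*}
is a surjective quotient map. Hence $\nu_\calA$ is a surjective quotient map. It is injective by Lemma \ref{lemma_rigid}, so it is a homeomorphism.
\end{proof}

\begin{remark}
The map $u\mapsto t^u$ into $U_P^\beth$ is not continuous in general. For $P=\N^2$, the difference of the two coordinates has valuation $1$ at $t^{(1,s)}$ for $s>1$, but vanishes at $t^{(1,1)}$. Continuity appears only after passing to $\calA_P$. Compactness is what allows us to do without the continuous section of $\trop_P$ that the skeleton provides.
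\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The Artin fan $\calA_\calX$ has faithful monodromy, so by Proposition \ref{prop_homeo} we may set $\mu_\calX=\nu_{\calA_\calX}^{-1}$. For $f$, $\gamma$, and $\xi$ as in Definition \ref{def_trop}, equations \eqref{eq_chart} and \eqref{eq_key} give
\begin{equation*}
\mu_\calX\circ\phi_\calX^\beth\circ f^\beth=\mu_\calX\circ(\xi\circ q_P)^\beth\circ\gamma^\beth=\iota_\xi\circ\trop_P\circ\gamma^\beth\ .
\end{equation*}
So the continuous map $\mu_\calX\circ\phi_\calX^\beth$ has the property that defines $\trop_\calX$. This proves that $\trop_\calX$ exists and that the triangle commutes.

Finally, we check naturality. Let $g\colon\calA\to\calB$ be a logarithmic morphism of Artin fans. The induced map of cone complexes sends $[\xi,u]$ to $[\eta,u\circ h]$ whenever $g\circ\xi\simeq\eta\circ\calA_h$ for a cone $\eta\colon\calA_Q\to\calB$ and a homomorphism $h\colon Q\to P$. In this situation \eqref{eq_natural} gives
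\begin{equation*}
g^\beth\big(\nu_\calA[\xi,u]\big)=\nu_\calB[\eta,u\circ h]\ .
\end{equation*}
This applies in particular, with $\eta=g\circ\xi$ and $h=\mathrm{id}$, to the morphism $g\colon\calA_\calX\to\calA_\calY$ induced by a strict morphism $\calX\to\calY$. Hence $\mu_\calX$ is natural.
\end{proof}

\end{document}
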